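\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{mth}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\calB}{\mathcal B}
\newcommand{\MD}{\mathscr D}
\newcommand{\bfE}{\mathbf E}
\newcommand{\1}{\mathbf 1}
\newcommand{\fii}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\av}{\operatorname{av}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vac}{|0\rangle}
\newcommand{\etad}{\eta_{\mathrm d}}

\begin{document}

\title[Long-range order in the doped RVB state]{Off-diagonal long-range order in the doped resonating valence bond state}
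\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Anderson's resonating valence bond state, obtained from a BCS state by deleting all configurations with a doubly occupied site.

We prove that this state has superconducting off-diagonal long-range order at every density strictly between zero and half filling. The result holds for a large class of real singlet pair functions. These include the non-integrable $d$-wave pair function used for the cuprates, with any band and any non-zero gap parameter.

We also show that the order parameter has a thermodynamic limit which is real-analytic in the density. For the $d$-wave state, its nearest-neighbour component can vanish at most at isolated densities.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{intro}

The resonating valence bond (RVB) state is a wave function for lattice electrons in which all electrons are bound in singlet pairs and no two of them share a site.

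Let $L$ be even, $\Lambda=\{0,\ldots,L-1\}^d$ and $V=L^d$. We write $c_{x\sigma}$ for the fermionic annihilation operators, $n_{x\sigma}=c^*_{x\sigma}c_{x\sigma}$, and $\vac$ for the vacuum. In each coordinate direction we impose either periodic or antiperiodic boundary conditions, and we use them to define $c_{x\sigma}$ for all $x\in\Z^d$. The corresponding momenta form a set $\Lambda^*\subset\T^d=(\R/2\pi\Z)^d$ of $V$ points. To a function $s$ on $\Lambda^*$ we attach the matrix
$$\hat s=\sum_{k\in\Lambda^*}s_k\,e_ke_k^*,\qquad e_k(x)=V^{-1/2}e^{ik\cdot x}.$$
We put $\av(s)=V^{-1}\sum_k s_k$. Integrals over $\T^d$ are taken with respect to normalized Lebesgue measure.

The \textit{Gutzwiller projection}, and the operator which creates a pair with matrix $M$, are
$$P=\prod_{x\in\Lambda}(1-n_{x\up}n_{x\dn}),\qquad \calB(M)=\sum_{x,x'\in\Lambda}M(x,x')\,c^*_{x\up}c^*_{x'\dn}.$$
Given a \textit{pair function} $\fii$ on $\T^d$, the RVB state with $2n$ electrons is
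\begin{equation}\label{rvb}
\Psi_n=\frac1{n!}\,P\,\calB(\hat\fii)^n\vac,\qquad Z_n=\|\Psi_n\|^2,\qquad \psi_n=Z_n^{-1/2}\Psi_n.
\end{equation}
Its density is $2n/V$. Density $1$ is called half filling, and $1-2n/V$ is the doping.

\smallskip

We make two assumptions on the pair function.
\begin{enumerate}[label=(\roman*)]
\item\label{A1} The function $\fii:\T^d\to\R$ is even, and it is continuous at almost every point.
\item\label{A2} There is a vector $Q\in\{0,\pi\}^d$ such that $\fii(k+Q)\ne\fii(k)$ for almost all $k$.
\end{enumerate}
No integrability is required. Condition \ref{A2} serves only to make all densities below $1$ attainable.

The main example is the \textit{$d$-wave pair function}. Here $d=2$, $\Delta>0$ is a gap parameter, $\xi$ is a continuous, real, even band (including the chemical potential), and
\begin{equation}\label{dwave}
\fii=\frac{\Delta\etad}{\xi+\sqrt{\xi^2+\Delta^2\etad^2}}=\frac{\sqrt{\xi^2+\Delta^2\etad^2}-\xi}{\Delta\etad},\qquad \etad(k)=\cos k_1-\cos k_2.
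\end{equation}
We set $\fii=0$ where $\etad=0$. With the customary periodic--antiperiodic boundary conditions, $\Lambda^*$ contains no such point. Since $\fii$ has the sign of $\etad$, condition \ref{A2} holds with $Q=(\pi,\pi)$. Note that $\fii$ has a pole along each piece of the diagonals where $\xi<0$, so that in general $\fii\notin L^1$.

\smallskip

Anderson \cite{An} proposed in 1987 that the state \eqref{rvb}, which is insulating at half filling, becomes a superconductor upon doping. With the pair function \eqref{dwave} it has become a standard trial state for the cuprates; see the surveys \cite{ALR,EMG}. The superconductivity in question is off-diagonal long-range order in the sense of Yang \cite{Y}. The evidence for it comes from variational Monte Carlo computations \cite{G,PRT,BI} and from the Gutzwiller approximation \cite{ZGRS}. We know of no proof for the $d$-wave state at any positive doping.

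By a \textit{form factor} we mean a real, even trigonometric polynomial $\eta(k)=\sum_h\check\eta(h)e^{ik\cdot h}$. It defines the local singlet operators
$$b_x=\frac12\sum_h\check\eta(h)\,(c_{x+h,\dn}c_{x\up}-c_{x+h,\up}c_{x\dn}).$$

\begin{mth}\label{TH1}
Suppose that $\fii$ satisfies \ref{A1} and \ref{A2}. For each $\rho\in(0,1)$ there is a real, even function $F_\rho\in L^\infty(\T^d)$, which is not the zero function, with the following property. If $L\to\infty$ and $2n/V\to\rho$, then $Z_n>0$ for large $L$, and for every form factor $\eta$
\begin{equation}\label{odlro}
\frac1V\sum_{x\in\Lambda}\Big|\langle\psi_n,b_0^*\,b_x\psi_n\rangle-\Phi_\eta(\rho)^2\Big|^2\to0,\qquad \Phi_\eta(\rho):=\int\eta F_\rho .
\end{equation}
The function $F_\rho$ does not depend on the boundary conditions, and each $\Phi_\eta$ is real-analytic on $(0,1)$.
\end{mth}

Since $F_\rho\ne0$, we can choose $\eta$ with $\Phi_\eta(\rho)\ne0$. The pair correlation then tends to a positive constant at all but $o(V)$ separations. By testing with $\hat\eta$ and optimizing over $\eta$, we see that the two-particle density matrix has an eigenvalue of size at least $(\int F_\rho^2-o(1))V$. This is Yang's criterion.

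\smallskip

The next theorem describes the pair amplitude $F_\rho$.

\begin{mth}\label{TH2}
Under the same assumptions, there are positive numbers $y$ and $C$, depending on $\fii$ and $\rho$, such that
\begin{equation}\label{struct}
|\fii F_\rho-y|\le\frac C{1+|\fii|}\quad\text{a.e.},\qquad \int\fii F_\rho=\frac{y\rho}2,\qquad \int F_\rho^2\le\rho(1-\rho).
\end{equation}
If $U$ is an orthogonal symmetry of $\Z^d$ and $\fii\circ U=\pm\fii$, then $F_\rho\circ U=\pm F_\rho$ with the same sign.
\end{mth}

Thus the order disappears at half filling. If the band in \eqref{dwave} has the symmetries of the square, then the condensate has $d_{x^2-y^2}$ symmetry. Close to a pole of $\fii$ we have $F_\rho\sim y/\fii$, just as for an unprojected BCS state.

\smallskip

Numerical studies usually measure the nearest-neighbour component, which corresponds to $\eta=\etad$.

\begin{mth}\label{TH3}
For the pair function \eqref{dwave} we have $\Phi_{\etad}(\rho)>0$ for all sufficiently small $\rho$. Consequently, for each $\eps>0$, the function $\Phi_{\etad}$ has at most finitely many zeros in $(0,1-\eps]$.
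\end{mth}

We do not know whether such zeros ever occur. By Theorem \ref{TH1}, some other form factor is ordered at any density where they do.

\begin{rem}
These are statements about the wave function \eqref{rvb}. They do not assert that the ground state of the Hubbard or $t$--$J$ model is superconducting.
\end{rem}

Let us explain where the difficulty lies. Creating one more pair turns $\Psi_n$ into a multiple of $\Psi_{n+1}$, and this gives a finite-volume version of the sum rule in \eqref{struct}. If $\fii\in L^2$, long-range order then follows from the Cauchy--Schwarz inequality, once the cost of inserting a pair is under control. For Jastrow states of bosons, this kind of argument goes back to Penrose and Onsager \cite{PO} and Reatto \cite{Re}.

For the pair function \eqref{dwave}, however, the whole sum could be carried by shrinking neighbourhoods of the poles, leaving no order in the limit. To exclude this, we write the pair amplitude as the imaginary part of a Green's function and prove that its self-energy is bounded, uniformly in the volume and the momentum. The bound comes from a Harnack inequality which compares the paired state with a projected Fermi sea.

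\subsection*{Plan of this paper}
Section \ref{prep} expresses the quantities of interest through one stable polynomial. The self-energy is estimated in Section \ref{self}. Theorems \ref{TH1} and \ref{TH2} are proved in Section \ref{main}, and Theorem \ref{TH3} in Section \ref{nn}. Section \ref{concl} treats the momentum distribution and discusses related work. The appendix contains a root bound for the projected Fermi sea.

\section{Preparation}\label{prep}

Let $\HH$ be the open right half-plane. The letter $z$ denotes a family of variables $(z_x)_{x\in\Lambda}$ as well as the diagonal matrix with these entries, and $\partial_\Lambda=\prod_x\partial/\partial z_x$. Submatrices are written $M_{AB}$, and $M_A=M_{AA}$. Inner products are linear in the second argument.

\subsection{Stable polynomials}
We use the following consequence of the theorems of Gauss--Lucas and Hurwitz; see \cite{COSW}.
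\begin{enumerate}[label=(S)]
\item\label{S} Suppose that a polynomial has no zeros in a product of open half-planes. If we differentiate in one variable, or fix that variable at a boundary point of its half-plane, then the result either has no zeros in the corresponding product or vanishes identically.
\end{enumerate}

\begin{lem}\label{stab}
If $N$ is a $2V\times2V$ matrix and $N+N^*$ is positive definite, then $\partial_\Lambda\det(N+z\oplus z)\ne0$ at $z=0$.
\end{lem}

\begin{proof}
For some $\eps>0$, the determinant has no zeros when all $\re z_x>-\eps$. It contains the monomial $\prod z_x^2$, so none of the derivatives involved vanishes identically. Now apply \ref{S}.
\end{proof}

The \textit{mixed determinant} of two $V\times V$ matrices (cf.\ \cite{BB}) is
$$\MD(X,Y)=\partial_\Lambda\big[\det(X+z)\det(Y+z)\big]_{z=0}=\sum_{S\subset\Lambda}\det X_S\,\det Y_{\Lambda\setminus S}.$$
Expanding in principal minors, we have for scalars $\alpha,\beta$
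\begin{equation}\label{shift}
\MD(X+\alpha,Y+\beta)=\sum_{W\subset\Lambda}(\alpha+\beta)^{V-|W|}\,\MD(X_W,Y_W).
\end{equation}
Our basic object is the polynomial
$$R(s,t)=\MD(\hat s,\hat t)$$
in the $2V$ variables $\zeta=(s,t)$. By the Cauchy--Binet formula it is multi-affine and homogeneous of degree $V$, with non-negative coefficients. It contains the monomials $\prod s_k$ and $\prod t_k$, and
\begin{equation}\label{sym}
R(s,t)=R(t,s)=R(s+\alpha,t-\alpha).
\end{equation}
By Lemma \ref{stab}, $R$ has no zeros in $\HH^{2V}$. By homogeneity, the same holds for every rotated copy of $\HH$.

For each variable $\zeta_j$ we define a rational function $r_j$ of the other variables by
\begin{equation}\label{rdef}
R=(\zeta_j+r_j)\,\partial_jR .
\end{equation}
When $\zeta_j$ is the variable $s_k$, we write $r_k$ for this function.

\begin{lem}\label{rlem}
The function $r_j$ is homogeneous of degree one. On $\HH^{2V-1}$ it is holomorphic and has positive real part. Moreover, $\re r_k\ge\min_l\re t_l$ there.
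\end{lem}

\begin{proof}
By \ref{S}, $\partial_jR$ has no zeros in $\HH^{2V-1}$. Since $-r_j$ is a zero of $R$ in the variable $\zeta_j$, we have $\re r_j\ge0$. The inequality is strict at positive points, and hence everywhere. If we had $\re r_k<\alpha<\min_l\re t_l$, then with $s_k=-r_k$ the point $(s+\alpha,t-\alpha)$ would be a zero of $R$ in $\HH^{2V}$.
\end{proof}

\subsection{Overlaps}
For a matrix $M$ we put $\Omega(M)=Pe^{\calB(M)}\vac$. Consider the configuration with up spins on $A$ and down spins on $B$, where $|A|=|B|$ and $A\cap B=\emptyset$. Its coefficient in $\Omega(M)$ is $\pm\det M_{AB}$, with a sign independent of $M$. The Cauchy--Binet formula gives
$$\det\begin{pmatrix}z&M\\-M'^*&z\end{pmatrix}=\sum_{|A|=|B|}\det M_{AB}\,\overline{\det M'_{AB}}\;\prod_xz_x^{\,2-\1_A(x)-\1_B(x)}.$$
The operator $\partial_\Lambda$ deletes exactly the terms with $A\cap B\neq\emptyset$, and it leaves a factor $2z_x$ at each empty site. Hence, for $y>0$,
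\begin{equation}\label{overlap}
y^V\big\langle\Omega(M'/y),\Omega(M/y)\big\rangle=\partial_\Lambda\det\begin{pmatrix}z&M\\-M'^*&z\end{pmatrix}\bigg|_{z=y/2}.
\end{equation}
Pair creation operators commute, and $Pc^*_{x\sigma}=Pc^*_{x\sigma}P$. Therefore
\begin{equation}\label{deriv}
\frac d{d\eps}\,\Omega(M+\eps N)\Big|_{\eps=0}=P\calB(N)\,\Omega(M).
\end{equation}

\begin{lem}\label{var}
Let $\Omega=\Omega(M)$ and $\beta=\langle\Omega,\calB(N)\Omega\rangle/\|\Omega\|^2$. Then
$$\|P\calB(N)\Omega-\beta\Omega\|^2\le2V\|N\|^2\|\Omega\|^2,$$
where $\|N\|$ is the operator norm.
\end{lem}

\begin{proof}
We may assume that $\|N\|=1$. The polynomial
$$O(\eps,\eps')=\langle\Omega(M+\bar\eps'N),\Omega(M+\eps N)\rangle$$
has degree at most $V/2$ in $\eps$. By \eqref{overlap} with $y=1$ and Lemma \ref{stab}, it has no zeros for $|\eps|,|\eps'|<1/2$. Thus $|\partial_\eps\log O(0,\eps')|\le V$ for $|\eps'|<1/2$, and Cauchy's estimate gives $|\partial_\eps\partial_{\eps'}\log O(0,0)|\le2V$. By \eqref{deriv}, this derivative equals $\|P\calB(N)\Omega-\beta\Omega\|^2/\|\Omega\|^2$.
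\end{proof}

\subsection{The grand canonical state}
The matrix $\hat\fii$ is real and symmetric. For $y>0$ we consider the translation invariant vector
$$\Omega_y=\Omega(\hat\fii/y)=\sum_ny^{-n}\Psi_n .$$
The parameter $y$ is a fugacity for holes, cf.\ \cite{EFGM}. We write $\langle\,\cdot\,\rangle_y$ for expectation in the normalized state and $\rho_L(y)$ for its mean density.

For $M=M'=\hat\fii$, the determinant in \eqref{overlap} factors as $\det(z+i\hat\fii)\det(z-i\hat\fii)$. Consequently
\begin{equation}\label{Xi}
\Xi(y):=\sum_nZ_ny^{V-2n}=y^V\|\Omega_y\|^2=R\big(\tfrac y2+i\fii,\tfrac y2-i\fii\big).
\end{equation}
This polynomial is monic, even, and free of zeros in $\HH$. Hence there are real numbers $\tau_j$ with
\begin{equation}\label{LY}
\Xi(y)=\prod_{j=1}^{V/2}(y^2+\tau_j^2),\qquad \rho_L(y)=1-\frac{y\,\Xi'(y)}{V\,\Xi(y)}=\frac2V\sum_j\frac{\tau_j^2}{y^2+\tau_j^2}.
\end{equation}

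For $y\in\HH$ we evaluate at the point $(\frac y2+i\fii,\frac y2-i\fii)$ and define the \textit{Green's function} and the \textit{self-energy} by
\begin{equation}\label{dyson}
G_k=\partial_{s_k}\log R=\frac1{y+i\fii_k+\Sigma_k},\qquad \Sigma_k=r_k-\frac y2 .
\end{equation}
Lemma \ref{rlem} shows that $\re\Sigma_k\ge0$, so $|G_k|\le1/\re y$. Since $\MD$ is invariant under transposition, $G$ is even in $k$.

For $y>0$ we have $\partial_{t_k}\log R=\overline{G_k}$ by \eqref{sym}, and we define real numbers $a_k,f_k$ by
$$yG_k=a_k-if_k.$$
The inequality $\re(1/G_k)\ge y$ says that
\begin{equation}\label{disc}
a_k^2+f_k^2\le a_k.
\end{equation}
In particular $0\le a_k\le1$ and $|f_k|\le1/2$.

\begin{lem}\label{ident}
Let $y>0$.
\begin{enumerate}[label=\rm(\alph*)]
\item We have $\rho_L(y)=1-y\av(G)=1-\av(a)$.
\item If $\eta$ is real and even, then $\langle\calB(\hat\eta)\rangle_y=V\av(\eta f)$. Moreover, $\av(\fii f)=y\rho_L(y)/2$.
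\item The vectors $v_x=Pc^*_{x\dn}\Omega_y/\|\Omega_y\|$ satisfy $\langle v_x,v_{x'}\rangle=\hat a(x,x')$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{sym} we have $\Xi'/\Xi=\sum_kG_k$, which gives (a).

For (b), replace $\fii$ by $\fii+\eps\eta$ in \eqref{Xi} and take the logarithmic derivative at $\eps=0$. The expectation $\langle\calB(\hat\eta)\rangle_y$ is real, so by \eqref{deriv}
$$\frac2y\langle\calB(\hat\eta)\rangle_y=\sum_ki\eta_k(G_k-\overline{G_k})=\frac2y\sum_k\eta_kf_k .$$
The second statement follows because $P\calB(\hat\fii)\Psi_{n-1}=n\Psi_n$.

For (c), put $c^*_{k\dn}=\sum_xe_k(x)c^*_{x\dn}$. The vectors $Pc^*_{k\dn}\Omega_y$ have different total momenta and are therefore orthogonal. It remains to compute their norms. The coefficient of the configuration $(A,B)$, where now $|B|=|A|+1$, is $\pm y^{-|A|}\det[\hat\fii_{BA},(e_k)_B]$. Arguing as for \eqref{overlap}, we find
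$$y^{V-1}\|Pc^*_{k\dn}\Omega_y\|^2=\partial_\Lambda\partial_\eps\Big[\det z\,\det(z+\hat\fii z^{-1}\hat\fii+\eps e_ke_k^*)\Big]_{\eps=0,\ z=y/2}.$$
The matrix $z+\hat\fii z^{-1}\hat\fii$ equals $(z+i\hat\fii)z^{-1}(z-i\hat\fii)$, and its inverse is
$$\tfrac12(z+i\hat\fii)^{-1}+\tfrac12(z-i\hat\fii)^{-1}.$$
So the right hand side above is $\frac12(\partial_{s_k}+\partial_{t_k})R=\Xi\re G_k$. This means that $\|Pc^*_{k\dn}\Omega_y\|^2=a_k\|\Omega_y\|^2$.
\end{proof}

The next lemma shows that averages of $G$ are insensitive to arbitrary changes of $\fii$ on a small set.

\begin{lem}\label{cont}
Let $G$ and $G'$ correspond to two real, even pair functions $\fii$ and $\fii'$. If $y\in\HH$ and $|\eta|\le1$, then
$$|\av(\eta G)-\av(\eta G')|\le\frac{16}{\re y}\,\av\Big(\min\Big\{1,\frac{|\fii-\fii'|}{\re y}\Big\}\Big).$$
\end{lem}

\begin{proof}
Put $c=\re y/2$ and $\partial_\eta=\sum_k\eta_k\partial_{s_k}$, so that $V\av(\eta G)=\partial_\eta\log R$. We pass from one evaluation point to the other by changing one variable at a time. All variables keep the real part $c$. By \eqref{rdef}, replacing $\zeta_j$ by $\zeta_j'$ changes $\partial_\eta\log R$ by
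$$(\partial_\eta\zeta_j+\partial_\eta r_j)\Big(\frac1{\zeta_j'+r_j}-\frac1{\zeta_j+r_j}\Big).$$
The function $\eps\mapsto r_j(s+\eps\eta,t)$ has positive real part for $|\eps|<c$, so Carath\'eodory's inequality gives $|\partial_\eta r_j|\le2\re r_j/c$. The first factor is therefore at most $2(c+\re r_j)/c$ in modulus. The second is at most $(c+\re r_j)^{-1}\min\{2,|\zeta_j-\zeta_j'|/c\}$. It remains to sum over the $2V$ variables.
\end{proof}

\section{A bound for the self-energy}\label{self}

For $0<\delta<1/2$ we put
$$\kappa(\delta)=\tfrac12-\sqrt{\delta(1-\delta)}.$$
This is a positive, decreasing function.

\begin{prop}\label{sigma}
Let $y,M>0$ and $0<\delta<1/2$. Suppose that $|\fii_l|>M$ for at most $\delta V-1$ momenta $l\in\Lambda^*$. Then for every $k\in\Lambda^*$
$$|\Sigma_k|^2\le K\Big(K-\frac y2\Big),\qquad\text{where}\quad K=\Big(\frac1{\kappa(\delta)}-1\Big)\Big(\frac y2+\frac{2M^2}y\Big).$$
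\end{prop}

The point is that the bound does not involve the size of $\fii$ on the exceptional set, and that $k$ may belong to that set.

We first compare complex points with positive ones. The following is a form of Julia's lemma.

\begin{lem}\label{julia}
If $\lambda_j>0$ and $\re(1/\zeta_j)\ge1/\lambda_j$ for all $j$, then $\re(1/r_k(\zeta))\ge1/r_k(\lambda)$.
\end{lem}

\begin{proof}
We take reciprocals of vectors coordinatewise. The function $g(w)=1/r_k(1/w)$ is homogeneous of degree one and has positive real part on $\HH^{2V-1}$. Write $1/\zeta=1/\lambda+b$, where $\re b_j\ge0$, and put $h(u)=g(u/\lambda+b)$ for $u\in\HH$. Harnack's inequality in the half-plane gives $\re h(u)\le u\re h(1)$ for $u\ge1$. Since $h(u)/u\to g(1/\lambda)$ as $u\to+\infty$, we obtain $\re g(1/\zeta)\ge g(1/\lambda)$.
\end{proof}

The positive points that we need have the form $s=t=u+\1_E$. They correspond to a Fermi sea $E$.

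\begin{lem}\label{fermi}
Let $E\subset\Lambda^*$ have $m=\delta V$ elements, where $0<\delta<1/2$. If $k\in E$ and $u>0$, then
$$r_k(u+\1_E,u+\1_E)\le u\Big(\frac1{\kappa(\delta)}-1\Big).$$
\end{lem}

\begin{proof}
Put $q(u)=R(u+\1_E,u+\1_E)$. Lemma \ref{roots} in the appendix says that $q$ has a zero of order exactly $V-2m$ at the origin, and that its other zeros lie in $(-\infty,-\kappa]$, where $\kappa=\kappa(\delta)$. Consider the real rational function
$$\gamma(u)=\frac{(\partial_{s_k}R)(u+\1_E,u+\1_E)}{q(u)}=\frac1{u+1+r_k(u+\1_E,u+\1_E)}.$$
It vanishes at infinity. By Lemma \ref{rlem} and homogeneity, $\im\gamma(u)<0$ when $\im u>0$. Hence
$$\gamma(u)=\sum_j\frac{\alpha_j}{u+\theta_j},$$
where $\alpha_j>0$ and each $-\theta_j$ is a zero of $q$.

Exactly $2m$ of the variables have their momentum in $E$. So every monomial of $R$ contains at least $V-2m$ of the other variables, and if it contains exactly that many, then it contains $s_k$. Since $q$ vanishes to order exactly $V-2m$, it follows that $\gamma(u)\to1$ as $u\to0$. Thus no $\theta_j$ is zero, so all $\theta_j\ge\kappa$, and $\sum\alpha_j/\theta_j=1$. For $u>0$ this gives $\gamma(u)\ge\kappa/(u+\kappa)$, which is the assertion.
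\end{proof}

\begin{proof}[Proof of Proposition \ref{sigma}]
Let $E=\{l:|\fii_l|>M\}\cup\{k\}$ and $\lambda_0=y/2+2M^2/y$. We have
$$\re\frac1{y/2\pm i\fii_l}=\frac1{y/2+2\fii_l^2/y}.$$
Hence, if $u>0$ is small enough, Lemma \ref{julia} applies to the point $(\frac y2+i\fii,\frac y2-i\fii)$, with both halves of $\lambda$ equal to $(\lambda_0/u)(u+\1_E)$. By homogeneity and Lemma \ref{fermi}, we have $r_k(\lambda)\le K$.

We conclude that $|r_k|^2\le K\re r_k$. Together with Lemma \ref{rlem} this shows that $y/2\le\re r_k\le K$, and that
$$|\Sigma_k|^2\le(K-y)\re r_k+y^2/4.$$
The right hand side is affine in $\re r_k$, and at both endpoints it is at most $K(K-y/2)$.
\end{proof}

By \ref{A1}, the function $\min\{1,|\fii|/M\}$ is Riemann integrable. Therefore
\begin{equation}\label{tight}
\limsup_{L\to\infty}\frac{\#\{l:|\fii_l|>M\}}V\le m(M):=\int\min\Big\{1,\frac{|\fii|}M\Big\},
\end{equation}
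and $m(M)\to0$ as $M\to\infty$. Proposition \ref{sigma} and \eqref{dyson} now show that for each $y>0$ there is a constant $C$ such that, for all large $L$ and all $k$,
\begin{equation}\label{bounded}
|\Sigma_k|\le C,\qquad |G_k|\le\frac C{1+|\fii_k|}.
\end{equation}

\section{Proofs of Theorem \ref{TH1} and Theorem \ref{TH2}}\label{main}

\subsection{The thermodynamic limit}

\begin{lem}\label{limit}
If $\fii$ satisfies \ref{A1} and $\eta$ is Riemann integrable, then $\av(\eta G)$ converges as $L\to\infty$, locally uniformly for $y\in\HH$. The limit $H(y;\eta)$ is holomorphic in $y$ and independent of the boundary conditions.
\end{lem}

\begin{proof}
Suppose first that $\fii$ and $\eta$ are trigonometric polynomials. Put $X=i\hat\fii+\eps\hat\eta$ and $Y=-i\hat\fii$. By \eqref{shift}, $V\av(\eta G)$ is the derivative at $\eps=0$ of
$$\log\sum_{W\subset\Lambda}\MD(X_W,Y_W)\prod_{x\in W}w_x,\qquad\text{evaluated at } w_x=1/y.$$
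Call two sites adjacent if their distance on the torus is at most the range of $\hat\fii$ and $\hat\eta$. The coefficient $\MD(X_W,Y_W)$ factors over the connected components of $W$. In the Taylor series of the logarithm, the coefficient of a monomial in the $w_x$ therefore vanishes unless its support is connected. Moreover, it depends only on the principal minors of $X$ and $Y$ within that support. For monomials of a fixed degree and large $L$, these minors are the same as on $\Z^d$, because the boundary signs can be removed by a diagonal conjugation. Hence each coefficient in the expansion of $\av(\eta G)$ in powers of $1/y$ is eventually independent of $L$ and of the boundary conditions.

For $|y|>2\|\fii\|_\infty$, all the variables lie in a common rotated half-plane, and Lemma \ref{rlem} gives $|G_k|\le(|y|/2-\|\fii\|_\infty)^{-1}$. So we have convergence for large $|y|$. Since $|G_k|\le1/\re y$, Vitali's theorem extends the convergence to $\HH$.

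In the general case we approximate $\eta$ in $L^1$ by trigonometric polynomials and use $|G_k|\le1/\re y$. We also approximate $\fii$ in measure by real, even trigonometric polynomials and use Lemma \ref{cont}. The averages which bound the errors are Riemann sums, so they converge to the corresponding integrals.
\end{proof}

\begin{lem}\label{dens}
If $\fii$ satisfies \ref{A1} and \ref{A2}, then $\varrho(y)=\lim_L\rho_L(y)=1-yH(y;1)$ is a decreasing, real-analytic diffeomorphism of $(0,\infty)$ onto $(0,1)$.
\end{lem}

\begin{proof}
Lemma \ref{cont} with $\fii'=0$ gives $\varrho(y)\le16\,m(y)$. Thus $\varrho(y)\to0$ as $y\to\infty$.

To study small $y$, suppose first that $\fii$ satisfies \ref{A1} and $|\fii|\le M$. Split $\Lambda$ into the sublattices $\Lambda_\pm=\{x:e^{iQ\cdot x}=\pm1\}$. The block $\hat\fii_{\Lambda_+\Lambda_-}$ has the singular values $|\fii_k-\fii_{k+Q}|/2$, one for each pair $\{k,k+Q\}$. If we keep only the configurations with $A\subset\Lambda_+$ and $B\subset\Lambda_-$, we get
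$$\|\Omega_y\|^2\ge\prod_k\Big(1+\frac{(\fii_k-\fii_{k+Q})^2}{4y^2}\Big)^{1/2}.$$
If we drop the projection instead, we get $\|\Omega_1\|^2\le(1+M^2)^V$. The function $V\rho_L(y)=-y\,\partial_y\log\|\Omega_y\|^2$ is decreasing. Hence, for $y<1$,
$$\varrho(y)\log\frac1y\ge\frac12\int\log\Big(1+\frac{(\fii-\fii(\cdot+Q))^2}{4y^2}\Big)-\log(1+M^2).$$
By Fatou's lemma, $\varrho(0+)$ is at least the measure of the set where $\fii\ne\fii(\cdot+Q)$.

We apply this to the truncation of the given $\fii$ at the levels $\pm M$. By \ref{A2}, the measure in question is then at least $1-2m(M)$. By Lemma \ref{cont}, the truncation changes $\varrho(y)$ by at most $16\,m(M)$, uniformly in $y$. Letting $M\to\infty$ we obtain $\varrho(0+)=1$.

Finally, by \eqref{LY} and compactness, $\varrho(y)=\int\tau^2(y^2+\tau^2)^{-1}d\mu(\tau)$ for some probability measure $\mu$ on $[0,\infty]$. The two limits just found show that $\mu$ has no mass at $0$ or $\infty$. Thus $\varrho'<0$.
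\end{proof}

\subsection{Proof of Theorem \ref{TH2}}
Given $\rho\in(0,1)$, let $y=y(\rho)$ be the solution of $\varrho(y)=\rho$. For real, Riemann integrable $\eta$ we have
$$\av(\eta f)\to-y\im H(y;\eta).$$
Since $|f_k|\le1/2$, the limit is at most $\frac12\int|\eta|$ in modulus. So there is a real, even function $F_\rho$, bounded by $1/2$, such that
\begin{equation}\label{Fdef}
\av(\eta f)\to\int\eta F_\rho
\end{equation}
for all such $\eta$. By \eqref{disc}, Lemma \ref{ident}(a) and Jensen's inequality, $\av(f^2)\le\rho_L(1-\rho_L)$. This gives the last inequality in \eqref{struct}.

It follows from \eqref{dyson} that
$$\fii_kf_k/y=\re(i\fii_kG_k)=1-\re\big((y+\Sigma_k)G_k\big).$$
By \eqref{bounded} there is thus a constant $C$ such that, for large $L$,
\begin{equation}\label{point}
|\fii_kf_k-y|\le\frac C{1+|\fii_k|},\qquad k\in\Lambda^*.
\end{equation}
Let $\chi:\R\to[0,1]$ be continuous with compact support, and let $\theta\ge0$ be continuous on $\T^d$. The functions $\theta\chi(\fii)$ and $\theta\chi(\fii)\fii$ are Riemann integrable, so we can multiply \eqref{point} by $\theta\chi(\fii)$, average, and pass to the limit. This proves the first estimate in \eqref{struct}.

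Now take $\theta=1$, and let $\chi=1$ on $[-M,M]$. By \eqref{point}, \eqref{tight} and Lemma \ref{ident}(b),
$$\Big|\int\chi(\fii)\,\fii F_\rho-\frac{y\rho}2\Big|\le(y+C)\,m(M).$$
Since $\fii F_\rho$ is bounded, we can let $M\to\infty$. This gives the sum rule in \eqref{struct}.

For the symmetry statement we may use periodic boundary conditions. Replacing $\fii$ by $\fii\circ U$ then replaces $f$ by $f\circ U$. By \eqref{sym}, replacing $\fii$ by $-\fii$ replaces $f$ by $-f$. Neither operation changes $\rho_L$. The theorem follows. \qed

\subsection{Proof of Theorem \ref{TH1}}
The sum rule shows that $F_\rho\ne0$. By Lemmas \ref{limit} and \ref{dens}, the function
$$\Phi_\eta(\rho)=-y(\rho)\im H(y(\rho);\eta)$$
is real-analytic. It remains to prove \eqref{odlro}.

By \eqref{LY}, the number of pairs in the state $\Omega_y$ is distributed as a sum of $V/2$ independent Bernoulli variables. Its law is therefore log-concave, has no internal zeros, and has variance at most $V/8$. Since $\varrho(y)>\rho$ for small $y$, we have $Z_n>0$ and $Z_{n+1}>0$ for large $L$. Put
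$$y_L=(Z_{n+1}/Z_n)^{1/2}.$$
In the state $\Omega_{y_L}$, both $n$ and $n+1$ are most probable values of the number of pairs. By Chebyshev's inequality, their common probability is at least $1/(4\sqrt V)$. A second application of the same inequality shows that the mean is $n+O(V^{3/4})$. Hence $\rho_L(y_L)\to\rho$. Since $\rho_L$ is decreasing, Lemma \ref{dens} gives $y_L\to y(\rho)$.

We now apply Lemma \ref{var} to $\Omega_{y_L}$ and keep only the component with $n+1$ pairs. For every matrix $N$ this yields
\begin{equation}\label{canon}
\big\|P\calB(N)\psi_n-\langle\calB(N)\rangle_{y_L}\psi_{n+1}\big\|^2\le8V^{3/2}\|N\|^2 .
\end{equation}

Let $p\in(2\pi/L)\Lambda$, and let $D_p$ be the operator of multiplication by $e^{ip\cdot x}$. Then
$$\sum_xe^{ip\cdot x}b_x^*=\calB(N_p),\qquad N_p=\tfrac12(D_p\hat\eta+\hat\eta D_p),\qquad \|N_p\|\le\|\eta\|_\infty.$$
For $p\ne0$ we have $\langle\calB(N_p)\rangle_{y_L}=0$ by translation invariance. For $p=0$, Lemma \ref{ident}(b) and the locally uniform convergence in Lemma \ref{limit} give $V^{-1}\langle\calB(N_0)\rangle_{y_L}\to\Phi_\eta(\rho)$.

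Put $\Gamma(x)=\langle Pb_x^*\psi_n,Pb_0^*\psi_n\rangle$. Its Fourier transform is
$$\widetilde\Gamma(p)=\sum_xe^{-ip\cdot x}\Gamma(x)=V^{-1}\|P\calB(N_p)\psi_n\|^2\ge0,$$
and $\sum_p\widetilde\Gamma(p)=V\Gamma(0)=O(V)$. By \eqref{canon} we have $\widetilde\Gamma(0)/V\to\Phi_\eta(\rho)^2$, while $\widetilde\Gamma(p)=O(V^{1/2})$ uniformly for $p\ne0$. Parseval's identity gives
$$\frac1V\sum_x\Big|\Gamma(x)-\frac{\widetilde\Gamma(0)}V\Big|^2=\frac1{V^2}\sum_{p\ne0}\widetilde\Gamma(p)^2=O(V^{-1/2}).$$

Finally, $Pb_0^*\psi_n=P_0b_0^*\psi_n$, where $P_0$ is the Gutzwiller projection for the sites on which $b_0$ acts. Except for a bounded number of $x$, the operator $b_x$ acts on other sites and commutes with $P_0b_0^*$. For those $x$ we have $\Gamma(x)=\langle\psi_n,b_0^*b_x\psi_n\rangle$. The remaining terms are bounded, and \eqref{odlro} follows. \qed

\section{Proof of Theorem \ref{TH3}}\label{nn}

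We begin with a finite-volume estimate which is valid for every pair function.

\begin{lem}\label{dilute}
Let $y>0$, and let $\eta$ be a form factor with $\check\eta(0)=0$. For large $L$,
$$\Big|\av(\eta f)-\frac1y\av(\eta\fii a)\Big|\le\Big(\sum_h|\check\eta(h)|\Big)\Big(\max_k\frac{|\Sigma_k|}y\Big)^{1/2}\av(|\fii G|).$$
\end{lem}

\begin{proof}
Let $\Omega=\Omega_y/\|\Omega_y\|$, and let $v_x$ be the vectors from Lemma \ref{ident}(c). Commuting $c_{0\up}$ through the exponential, we find
$$w:=\frac{Pc_{0\up}e^{\calB(\hat\fii)/y}\vac}{\|\Omega_y\|}=\frac1y\sum_x\hat\fii(0,x)\,v_x .$$
Since $(1-n_{0\dn})Pc_{0\up}=c_{0\up}P$, we have the orthogonal decomposition $w=c_{0\up}\Omega+n_{0\dn}w$. Lemma \ref{ident} and the imaginary part of the identity $(y+i\fii+\Sigma)G=1$ now give
$$\|n_{0\dn}w\|^2=\frac{\av(\fii^2a)}{y^2}-\frac{\av(\fii f)}y=-\frac1y\av\big(\fii\im(\Sigma G)\big)\le\max_k\frac{|\Sigma_k|}y\,\av(|\fii G|).$$
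For a site $h\ne0$ we have
$$\|n_{0\dn}v_h\|^2\le\|n_{0\dn}\Omega\|^2=\rho_L/2=\av(\fii f)/y\le\av(|\fii G|),$$
and also
$$\langle c^*_{0\up}c^*_{h\dn}\rangle_y=\langle c_{0\up}\Omega,v_h\rangle=\langle w,v_h\rangle-\langle n_{0\dn}w,n_{0\dn}v_h\rangle .$$
We multiply the last identity by $\check\eta(h)$ and sum over $h$. By Lemma \ref{ident}, the left hand side becomes $\av(\eta f)$, and the first term on the right becomes $\av(\eta\fii a)/y$. The second term is estimated by the Cauchy--Schwarz inequality.
\end{proof}

Now let $\fii$ be given by \eqref{dwave}. The product $\etad\fii$ is bounded and almost everywhere positive. Since
$$\etad=-2\sin\frac{k_1+k_2}2\,\sin\frac{k_1-k_2}2,$$
the function $|\fii|^\nu$ is integrable for $0<\nu<1$. Hence $m(M)=O(M^{-\nu})$ for each such $\nu$.

Let $y$ be large. All estimates below hold for $L$ large depending on $y$, with constants independent of $y$. By \eqref{tight} with $\nu=1/2$, we can apply Proposition \ref{sigma} with $M=\sqrt y$ and $\delta=O(y^{-1/4})$. Then $K=y/2+O(y^{7/8})$, so that
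$$\max_k|\Sigma_k|/y=O(y^{-1/16}).$$
From \eqref{dyson} we get $|\fii_kG_k|\le3\min\{1,|\fii_k|/y\}$. Taking $\nu=63/64$, we obtain $\av(|\fii G|)=O(y^{-63/64})$. The right hand side in Lemma \ref{dilute} is therefore $O(y^{-65/64})$.

Moreover, $0\le a_k\le1$ and $\av(1-a)=\rho_L$, so $\av(\etad\fii a)=\av(\etad\fii)+O(\rho_L)$. Letting $L\to\infty$ and then $y\to\infty$, we conclude that
$$y\,\Phi_{\etad}(\varrho(y))\to\int\etad\fii>0 .$$
By Lemma \ref{dens}, this shows that $\Phi_{\etad}(\rho)>0$ for small $\rho$. The statement about zeros follows because $\Phi_{\etad}$ is real-analytic on $(0,1)$. \qed

\section{Concluding remarks}\label{concl}

\subsection{The momentum distribution}
The bound on the self-energy also controls the normal one-particle density matrix. We state the result for the grand canonical state, where it holds for each individual momentum.

\begin{mth}\label{TH4}
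Suppose that $\fii$ satisfies \ref{A1}, and let $y>0$. There is a constant $C$ such that, for all large $L$ and all $k\in\Lambda^*$,
$$\frac{C^{-1}}{1+\fii_k^2}\le1-\frac{\rho_L(y)}2-\langle c^*_{k\dn}c_{k\dn}\rangle_y\le\frac C{1+\fii_k^2}.$$
\end{mth}

\begin{proof}
The operators $\tilde c_x=(1-n_{x\up})c_{x\dn}$ satisfy $\{\tilde c_x,\tilde c^*_{x'}\}=\delta_{xx'}(1-n_{x\up})$. By Lemma \ref{ident}(c), the middle expression is therefore equal to $a_k$; this is the relation found by Yunoki \cite{Yu}. Now
$$a_k=\frac{y\,(y+\re\Sigma_k)}{|y+i\fii_k+\Sigma_k|^2},$$
and the claim follows from \eqref{bounded} and $\re\Sigma_k\ge0$.
\end{proof}

For the pair function \eqref{dwave}, the quantity $1/(1+\fii^2)$ tends to $0$ as $k$ approaches a point of the diagonal where $\xi<0$. It tends to $1$ at points of the diagonal where $\xi>0$. So the momentum distribution has a jump across the nodal point, and the size of the jump stays bounded below as $L\to\infty$. This is the positive nodal quasiparticle weight seen numerically in \cite{PRT}.

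\subsection{Comparison with earlier results}
Exact relations between the pair amplitude, the spectral weights and the momentum distribution of projected BCS states were derived by Yunoki \cite{Yu} and by Bieri and Ivanov \cite{BI}. Those relations do not decide whether the pair amplitude survives in the thermodynamic limit.

The factorization \eqref{LY} is a Lee--Yang theorem of the type proved by Heilmann and Lieb \cite{HL} for matchings. It also follows from the work of Borcea and Br\"and\'en \cite{BB} on mixed determinants. The closest rigorous work on Gutzwiller states that we know of is the recent paper of Petrica \cite{P}. He proves a Lee--Yang theorem for the partial projection of general Gaussian states towards one electron per site. From zero-free regions he deduces analyticity and the absence of spin order before the projection is complete. Our Lemmas \ref{stab} and \ref{var} are in the same spirit. What is needed here in addition is a lower bound on an order parameter under full projection of double occupancy, and this is supplied by Proposition \ref{sigma}.

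The Gutzwiller approximation and the numerical data suggest that the order parameter is proportional to $1-\rho$ near half filling \cite{ZGRS,PRT}. Theorem \ref{TH2} gives only the upper bound $O(\sqrt{1-\rho})$, and we have not determined the true rate. We have also used in an essential way that $\fii$ is real, so states which break time reversal symmetry are not covered.

\appendix

\section{Zeros for the projected Fermi sea}

Bounds of the following kind originate in the work of Marcus, Spielman and Srivastava \cite{MSS}. For mixed determinants they were developed by Leake and Ravichandran \cite{LR}. Translation invariance allows a short direct proof of the version that we need.

\begin{lem}\label{roots}
Let $E\subset\Lambda^*$ have $m=\delta V$ elements, where $0<\delta<1/2$. The polynomial $q(u)=R(u+\1_E,u+\1_E)$ has a zero of order exactly $V-2m$ at the origin. All its other zeros lie in $(-\infty,-\kappa(\delta)]$.
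\end{lem}

\begin{proof}
The zeros are real, because $R$ does not vanish when all its variables lie in the upper half-plane, or all in the lower one.

Write the projection $\Pi=\widehat{\1_E}$ as $UU^*$, where $U$ is a $V\times m$ isometry. Then $\det(\Pi+z)=\det z\,\det(U^*(1+z^{-1})U)$, and the Cauchy--Binet formula gives
$$p(z):=\det(\Pi+z)=\bfE\prod_x\big(z_x+\1_I(x)\big).$$
Here $I$ is a random $m$-element subset of $\Lambda$ with the translation invariant law $\det\Pi_I$. Let $J$ be an independent copy of $I$. Since $q(u)$ is the value of $\partial_\Lambda(p^2)$ at $z=u$, we have
\begin{equation}\label{qT}
q(u)=\bfE\prod_x\big(2u+\1_I(x)+\1_J(x)\big)=(2u)^{V-2m}(1+2u)^{2m}\,T(g),
\end{equation}
where
$$T(g)=\bfE\big[g^{|I\cap J|}\big],\qquad g=\frac{4u(1+u)}{(1+2u)^2}=1-\frac1{(1+2u)^2}.$$
It is thus enough to show that $T(g)\ne0$ when $0\le1-g\le1/(4\delta(1-\delta))$.

Fix $u>-1/2$ with $u\ne0$ and $T(g)\ne0$. Let $P_0,P_1,P_2$ be the expectations of $\prod_{x\ne0}(2u+\1_I(x)+\1_J(x))$, restricted to the events that $(\1_I(0),\1_J(0))$ equals $(0,0)$, $(1,0)$ and $(1,1)$, respectively. If we differentiate $p^2$ in each variable except $z_0$, and set those variables equal to $u$, we obtain
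$$P_0z_0^2+2P_1z_0(z_0+1)+P_2(z_0+1)^2 .$$
By \ref{S}, applied to the upper half-plane, this polynomial has only real zeros or vanishes identically. Its discriminant is therefore non-negative, that is,
\begin{equation}\label{ray}
P_1^2\ge P_0P_2 .
\end{equation}

Put $\theta=T'(g)/(VT(g))$. We now use translation invariance to compute the contributions to \eqref{qT} from the events $0\in I\cap J$ and $0\in I$. They are
$$(2u+2)P_2=g\theta q,\qquad (2u+1)P_1+(2u+2)P_2=\delta q .$$
The total is $2uP_0+2(2u+1)P_1+(2u+2)P_2=q$. Solving for $P_0,P_1,P_2$ and inserting the result in \eqref{ray}, we find
$$(\delta-g\theta)^2\ge\theta(1-2\delta+g\theta).$$
In terms of $\omega=(1-g)\theta$, this reads
\begin{equation}\label{barrier}
\omega(1+\omega)\le(1-g)(\delta+\omega)^2 .
\end{equation}
By continuity, \eqref{barrier} holds at every $g<1$ where $T(g)\ne0$.

We have $T(1)=1$. Suppose that $T$ has a zero below $1$, and let $g_0$ be the largest such zero. The function $\omega$ is continuous on $(g_0,1]$, vanishes at $1$, and tends to $+\infty$ as $g\downarrow g_0$. Hence it takes the value $\delta/(1-2\delta)$ at some $g\in(g_0,1)$. At that point \eqref{barrier} becomes $1\le4(1-g)\delta(1-\delta)$. Thus $1-g_0>1/(4\delta(1-\delta))$, as required.
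\end{proof}

\end{document}
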